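\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{{\sc Bers' deformation spaces of noded surfaces\\
are bounded domains of holomorphy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deformation space of a Riemann surface with nodes parametrises the marked
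surfaces obtained by varying its components and opening any of its nodes.
Bers announced in 1974 that this space is a bounded domain in $\C^{3g-3}$.
We prove this for every configuration of nodes, by means of an embedding whose
inner and outer radii are controlled independently of the genus.
We show further that the domain is hyperconvex and complete in the Kobayashi
distance.
\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented surface of genus $g\geq 2$, let $\T$ be its
Teichm\"uller space, of dimension $d=3g-3$, and let
$\si=\{\si_1,\dots,\si_k\}$ be a collection of disjoint, essential, pairwise
non-homotopic simple closed curves. We adjoin to $\T$ the marked surfaces with
nodes that arise by pinching some of the $\si_j$, and divide by the group $\Z^k$
of Dehn twists about these curves. The result is the deformation space
$\D=\D(\si)$ introduced by Bers \cite{Be74a,Be74b}. These spaces serve as charts
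for the Deligne--Mumford compactification.

We write $\ell_\beta$ for the hyperbolic length of a curve $\beta$, abbreviate
$\ell_j=\ell_{\si_j}$, and set
$$E_j=\{\ell_j=0\}\subset\D,\qquad E=\bigcap_j E_j,\qquad
\D^\circ=\D\setminus\bigcup_j E_j=\T/\Z^k.$$
Thus $E$ is the product of the Teichm\"uller spaces of the components of
$M\setminus\si$. Each $S\in E$ determines a Bers embedding $b_S:E\to Q(S)$ into a
normed space of holomorphic quadratic differentials of dimension $d-k$.

If $k=0$ then $\D=E=\T$ and the function theory is classical. The image of $b_S$
lies between the balls of radii $2$ and $6$, and it is a domain of holomorphy
\cite{BE}, hyperconvex \cite{Kru} and Kobayashi complete \cite{Ro1}.

For $k\geq 1$, Bers stated in the research announcement \cite{Be74b} that $\D$
can be realised as a bounded domain in $\C^d$. His outline relies on Kleinian
groups, but to our knowledge the promised full account never appeared.
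When $\si$ is a pants decomposition, global coordinates are provided by the
embedding of Maskit \cite{Mas74} and the horocyclic coordinates of Kra
\cite{Kra}. Closely related plumbing coordinates are due to Earle and Marden
\cite{Mar87,EM}. For general $\si$, Hubbard and Koch \cite{HK} proved that $\D$
is a complex manifold, but we know of no published proof that it is a bounded
domain.

The first part of the following theorem establishes Bers' assertion. The other two
go beyond it, and extend the remaining classical properties to surfaces with nodes.

\begin{thm}\label{thm:main}
There is a universal constant $r>0$ such that for all $M$ and $\si$ as above, and
every $S\in E$, there is a holomorphic map
$\Phi=(\phi,t_1,\dots,t_k):\D\to Q(S)\times\C^k$ with the following properties.
\begin{enumerate}
\item The map $\Phi$ is a biholomorphism onto a bounded domain. Moreover
$\phi|_E=b_S$ and $\phi(\D)=b_S(E)$, while
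$$E_j=\{t_j=0\}\qquad\text{and}\qquad |t_j|\leq e^{-2\pi^2/\ell_j}.$$
\item The image satisfies
$$\{\norm{\phi}<1,\ \max_j|t_j|<r\}\ \subset\ \Phi(\D)\ \subset\
\{\norm{\phi}<6,\ \max_j|t_j|<1\}.$$
\item The image is hyperconvex, that is, it has a continuous negative
plurisubharmonic exhaustion function, and it is complete in the Kobayashi
distance. In particular it is a domain of holomorphy.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:stein}
The space $\D$ is Stein, every holomorphic vector bundle on it is holomorphically
trivial, and $E$ is a holomorphic retract of $\D$. The quotient $\T/\Z^k$ is also
biholomorphic to a bounded domain of holomorphy.
\end{cor}

The theorem is proved in Section \ref{sec:proof}. Following Bers, Maskit and Kra,
we uniformise a variable smooth surface together with the mirror image of $S$ by
a single Kleinian group. Section \ref{sec:coords} extracts from this group one
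parameter for each collar and one quadratic differential for each component of
$S$. Since these coordinates are bounded, they extend automatically to the noded
surfaces, and no limit of Kleinian groups has to be taken. Their comparison with
hyperbolic lengths, in Lemmas \ref{lem:inner} and \ref{lem:majorant}, is what
yields parts 2 and 3. We do not determine whether $\D$ is also complete in the
Carath\'eodory distance.

The appendix states the known results that we use and fixes further notation.

\section{Holomorphic coordinates on the space of smooth surfaces}\label{sec:coords}

Throughout this section we fix $S\in E$, and we allow $k=0$. Let
$\Gamma=\pi_1(M)$. The lifts of the $\si_j$ cut the universal cover of $M$ into
pieces. These are the vertices of a tree, the \emph{dual tree}, whose edges are
the lifts themselves. The stabiliser $\Gamma_v$ of a vertex $v$ is the fundamental
group of a component $S_v$ of the complement of the nodes in $S$.

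For $X\in\T$, Proposition \ref{prop:bgroup} provides a Kleinian representation
$\rho=\rho_X$ of $\Gamma$. Its domain of discontinuity consists of an invariant
component $\Om$, which uniformises $X$, and of Jordan domains $\Om_v$, which
uniformise the mirror images of the $S_v$.

By a \emph{model} for $v$ we mean a Fuchsian representation of $\Gamma_v$ that
uniformises the marked surface $S_v$ on the upper half-plane $\HH$. Given a model,
there is a unique $\Gamma_v$-equivariant conformal map
$$f_v:\LL\to\Om_v$$
from the lower half-plane. We fix one vertex over each component of $S$, with a
model, and let $\phi(X)\in Q(S)$ be the collection of Schwarzian derivatives of
the corresponding maps $f_v$.

The quasi-Fuchsian group $\rho(\Gamma_v)$ has a second component
$\Om_v^*=\hat\C\setminus\overline{\Om_v}$. The marked surfaces
$\Om_v^*/\rho(\Gamma_v)$ define a point $R_S(X)\in E$, and by the definition of
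the Bers embedding,
\begin{equation}\label{eq:phiR}
\phi=b_S\circ R_S.
\end{equation}

\begin{lemma}\label{lem:phi}
The map $\phi:\T\to Q(S)$ is holomorphic, and
\begin{equation}\label{eq:shorter}
\ell_\beta(R_S(X))\leq\ell_\beta(X)
\end{equation}
for every closed curve $\beta$ in $M\setminus\si$. Given any $X\in\T$, we can
choose $S\in E$ so that $\phi(X)=0$.
\end{lemma}

\begin{proof} (Lemma \ref{lem:phi}.)
The points $X'$ near a given $X$ can be represented by $\rho_X$-invariant Beltrami
coefficients $\mu$, vanishing outside $\Om$, that depend holomorphically on $X'$.
Let $w^\mu$ be the corresponding quasiconformal map fixing $0$, $1$ and $\infty$.
It is conformal on each $\Om_v$. By the uniqueness in Proposition
\ref{prop:bgroup}, it conjugates $\rho_X$ to $\rho_{X'}$, and the equivariant
conformal maps for $X'$ are $w^\mu\circ f_v$. These depend holomorphically on $X'$
by \cite{AB}, and so do their Schwarzian derivatives.

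The inclusion $\Om\subset\Om_v^*$ is $\Gamma_v$-equivariant and does not increase
hyperbolic distances. It therefore does not increase translation lengths, which is
\eqref{eq:shorter}.

Now fix $X$ and vary $S$. A $K$-quasiconformal deformation of $S$ changes $\rho$
by a $K$-quasiconformal conjugacy, and hence deforms $R_S(X)$ by a
$K$-quasiconformal map. So $S\mapsto R_S(X)$ is a continuous self-map of
$E\cong\R^{2(d-k)}$. Its image is relatively compact by \eqref{eq:shorter} and
Lemma \ref{lem:proper}. Brouwer's theorem gives a point with $R_S(X)=S$, and for
this point $\phi(X)=b_S(S)=0$.
\end{proof}

\subsection{Analysis of the collar parameters}

The differentials $\phi$ determine each subgroup $\rho(\Gamma_v)$ up to conjugacy.
We next record how adjacent subgroups are placed relative to one another.

For each $j$, fix a lift of $\si_j$, with adjacent vertices $v_j^+$ and $v_j^-$.
The two sides induce opposite orientations on this lift. We can therefore choose a
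generator $\gamma_j$ of its stabiliser, and models for $v_j^\pm$, in which
$\gamma_j$ acts as $z\mapsto z\pm1$. These choices are made independently of $X$.

Conjugate $\rho_X$ so that the parabolic $\rho_X(\gamma_j)$ is $z\mapsto z+1$. We
call this the \emph{$j$-th normalisation}; it is unique up to a translation. As
$\infty$ is a limit point, the conformal maps $f_j^\pm:\LL\to\Om_{v_j^\pm}$ take
finite values, and they satisfy $f_j^\pm(z+1)=f_j^\pm(z)\pm1$.

In the coordinate $\zeta=e^{-2\pi iz}$, each of $f_j^+$ and $-f_j^-$ becomes an
injective holomorphic map from the punctured disc to $\C\setminus\{0\}$ with
winding number one. Such a map extends over the puncture with a simple zero. Hence
\begin{equation}\label{eq:expansion}
f_j^\pm(z)=\pm z+c_j^\pm+\sum_{n\geq1}a_{j,n}^\pm\,e^{-2\pi inz}.
\end{equation}
The sum decays as $\im z\to-\infty$. From the constant terms we form
$$\tau_j(X):=c_j^--c_j^+,\qquad t_j(X):=e^{2\pi i\tau_j(X)},$$
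which are unaffected by the remaining translation.

\begin{lemma}\label{lem:tau}
The functions $\tau_j$ have the following properties.
\begin{enumerate}
\item[(i)] Each $\tau_j$ is holomorphic on $\T$, and $\im\tau_j\geq\pi/\ell_j$.
\item[(ii)] The Dehn twist about $\si_j$, taken in a suitable direction, adds $1$
to $\tau_j$ and does not change $\phi$ or the $\tau_i$ with $i\neq j$.
\item[(iii)] The map $(\phi,\tau_1,\dots,\tau_k)$ is injective on $\T$.
\end{enumerate}
Consequently $\Phi=(\phi,t_1,\dots,t_k)$ descends to a bounded injective
holomorphic map on $\D^\circ$.
\end{lemma}

We will also need to know that a surface with small coordinates resembles $S$. Call
a simple closed curve in $M\setminus\si$ \emph{interior} if it is essential and not
homotopic to any $\si_j$. The next lemma is proved at the end of this subsection.

\begin{lemma}\label{lem:inner}
There is a universal constant $r\in(0,1)$ with the following property. If $X\in\T$
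satisfies $\norm{\phi(X)}<1$ and $|t_j(X)|<r$ for all $j$, then
$$\ell_j(X)\leq6\pi\qquad\text{and}\qquad\ell_\beta(X)\leq10\,\ell_\beta(S)$$
for every $j$ and every interior curve $\beta$.
\end{lemma}

\begin{proof} (Lemma \ref{lem:tau}.)
The maps $w^\mu$ in the proof of Lemma \ref{lem:phi} fix $0$, $1$ and $\infty$, so
they preserve the $j$-th normalisation. By \eqref{eq:expansion}, $c_j^\pm$ is the
mean of $f_j^\pm(z)\mp z$ over the segment from $-i$ to $1-i$. It therefore depends
holomorphically on $X$.

For large $N$, consider the annulus in $\C/\Z$ bounded by the images of the line
$\{\im z=-N\}$ under $f_j^+$ and $f_j^-$. By \eqref{eq:expansion} its modulus is
$2N+\im\tau_j+o(1)$. It contains three disjoint essential annuli. Two are the
images of $\{-N<\im z<0\}/\Z$, and have modulus $N$. The third is
$\Om/\langle\rho(\gamma_j)\rangle$, which has modulus $\pi/\ell_j(X)$.
Gr\"otzsch's inequality gives $\im\tau_j\geq\pi/\ell_j$ as $N\to\infty$. This
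proves (i).

A Dehn twist about $\si_j$ acts trivially on $E$. By the uniqueness in Proposition
\ref{prop:bgroup}, its effect on $\rho_X$ is thus precomposition with the
automorphism $\theta$ of $\Gamma$ induced by any lift of the inverse twist. For
each vertex $v$ we can choose the lift so that $\theta$ is the identity on
$\Gamma_v$. Hence $\phi$ does not change. For $i\neq j$ we can choose it so that
$\theta$ is the identity on both $\Gamma_{v_i^+}$ and $\Gamma_{v_i^-}$. Hence
$\tau_i$ does not change. Finally, we can arrange that $\theta$ is the identity on
$\Gamma_{v_j^+}$ and conjugation by $\gamma_j^{\pm1}$ on $\Gamma_{v_j^-}$, with the
sign determined by the direction of the twist. Then $f_j^+$ is unchanged and
$f_j^-$ is replaced by $f_j^-\pm1$. This proves (ii).

For (iii), suppose that $X$ and $X'$ have the same coordinates, and use primes for
the objects belonging to $X'$. For every vertex $v$ there is a unique
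$\Gamma_v$-equivariant conformal map $A_v=f_v'\circ f_v^{-1}:\Om_v\to\Om_v'$.
Uniqueness implies
\begin{equation}\label{eq:equiv}
A_{\gamma v}=\rho'(\gamma)\,A_v\,\rho(\gamma)^{-1}\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Since $\phi(X)=\phi(X')$, every $A_v$ is a M\"obius transformation.

Put both representations in the $j$-th normalisation. Then $A_{v_j^\pm}$ commutes
with $z\mapsto z+1$, so it is a translation. By \eqref{eq:expansion} it translates
by $(c_j^\pm)'-c_j^\pm$. The equality $\tau_j(X)=\tau_j(X')$ therefore says that
$A_{v_j^+}=A_{v_j^-}$, a statement that does not depend on the normalisation.

By \eqref{eq:equiv}, the same equality holds across every edge. The dual tree is
connected, so all the $A_v$ equal a single M\"obius transformation $A$, and
\eqref{eq:equiv} shows that $A$ conjugates $\rho$ to $\rho'$. As $A$ maps each
$\Om_v$ to $\Om_v'$, it maps the remaining component $\Om$ to $\Om'$. Thus $X=X'$.

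The last assertion follows from (i)--(iii), since $\norm{\phi}<6$ by
\eqref{eq:phiR}, and $|t_j|\leq e^{-2\pi^2/\ell_j}<1$.
\end{proof}

The proof of Lemma \ref{lem:inner} uses the nesting argument familiar from the
Klein--Maskit combination theorems.

\begin{proof} (Lemma \ref{lem:inner}.)
By Proposition \ref{prop:bers}, each $f_v$ extends to an equivariant
$3$-quasiconformal homeomorphism $F_v$ of $\hat\C$, which maps $\HH$ onto $\Om_v^*$.

The oriented edges $e$ leaving $v$ correspond to the parabolic fixed points of the
model. Let $H_e\subset\HH$ be the open horodisc at this point that covers the cusp
neighbourhood of area one, and put $U_e=F_v(H_e)\subset\Om_v^*$. The naturality of
the extension shows that $U_e$ does not depend on the model, and that
$U_{\gamma e}=\rho(\gamma)U_e$. For distinct edges leaving $v$, the sets $U_e$ are
disjoint.

Write $\bar e$ for the reverse of $e$. We claim that, for a suitable universal $r$,
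\begin{equation}\label{eq:nest}
\hat\C\setminus U_{\bar e}\subset\overline{U_e}\qquad\text{for every oriented edge }e.
\end{equation}
It suffices to treat the edge $e$ from $v_j^+$ to $v_j^-$ and its reverse. Use the
$j$-th normalisation and the models chosen for it, so that $H_e=\{\im z>1\}$. The
formula
$$W(e^{-2\pi iz})=\exp\big(-2\pi i\,(F_{v_j^+}(z)-c_j^+)\big)$$
defines a $3$-quasiconformal homeomorphism of $\hat\C$. It fixes $0$ and $\infty$
and is conformal on the unit disc, with $W'(0)=1$. Koebe's distortion theorem bounds
$|W(1/2)|$ above and below. Compactness of normalised $3$-quasiconformal maps then
gives a universal $C>0$ such that $|W|\leq e^{2\pi C}$ on the disc
$\{|\zeta|\leq e^{2\pi}\}$. Arguing in the same way for $-F_{v_j^-}$, we find
$$U_e\supset\{\im z>\im c_j^++C\},\qquad U_{\bar e}\supset\{\im z<\im c_j^--C\}.$$
Set $r=e^{-4\pi C}$. If $|t_j|<r$, then $\im\tau_j>2C$ and these two half-planes
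cover $\C$. Both have $\infty$ in their closure, so \eqref{eq:nest} follows.

Suppose $e$ ends at $w$, and $e'\neq\bar e$ is an edge leaving $w$. Both $\Om_w$ and
$U_{e'}$ are disjoint from $U_{\bar e}$, so by \eqref{eq:nest} they lie in
$\overline{U_e}$. Induction along paths in the tree shows that every $\Om_w$ with
$w\neq v$ lies in $\overline{U_e}$ for some edge $e$ leaving $v$.

Now consider the open set
$$P_v=\HH\setminus\bigcup_{e\text{ leaving }v}\overline{H_e}.$$
Its image $F_v(P_v)$ is open and misses every $\Om_w$. It therefore misses the
closure of their union. That closure is a nonempty closed invariant set, so it
contains the limit set. We conclude that
\begin{equation}\label{eq:inside}
F_v(P_v)\subset\Om.
\end{equation}

Suppose that $\beta\in\Gamma_v$, and that $P_v/\langle\beta\rangle$ contains an
annulus of modulus $m$ with core curve $\beta$. By \eqref{eq:inside} this annulus
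embeds $3$-quasiconformally and essentially in $\Om/\langle\rho(\beta)\rangle$, so
$$\pi/\ell_\beta(X)\geq m/3.$$
For $\beta=\gamma_j$, Lemma \ref{lem:cusp} lets us use $\{\frac12<\im z<1\}/\Z$, which
gives $\ell_j(X)\leq6\pi$. If $\beta$ is interior, the same lemma shows that the open
$(\log2)$-neighbourhood of its axis lies in $P_v$. The quotient of this
neighbourhood has modulus
$$m=\frac{2\arctan(\sinh\log2)}{\ell_\beta(S)}
=\frac{2\arctan(3/4)}{\ell_\beta(S)}>\frac1{\ell_\beta(S)}.$$
Thus $\ell_\beta(X)\leq3\pi\ell_\beta(S)\leq10\,\ell_\beta(S)$.
\end{proof}

\subsection{Applications to length functions}

Lengths can also be bounded from below in terms of $\phi$. The estimate is Bers'
inequality \cite{Be70}, obtained from annuli in a quotient torus as in \cite{McM}.
What matters for us is that its right-hand side is pluriharmonic and invariant under
the Dehn twists.

\begin{lemma}\label{lem:majorant}
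\begin{enumerate}
\item[(i)] For every interior curve $\beta$ there is a positive pluriharmonic function
$h_\beta$ on $b_S(E)$, with $h_\beta(0)=2/\ell_\beta(S)$, such that
$$\frac1{\ell_\beta(X)}+\frac1{\ell_\beta(S)}\leq h_\beta(\phi(X))
\qquad\text{for all }X\in\T.$$
\item[(ii)] For every essential simple closed curve $\beta$ on $M$, the function
$-1/\ell_\beta$ is plurisubharmonic on $\T$.
\end{enumerate}
\end{lemma}

Negative powers of length functions were used to exhaust $\T$ by Yeung \cite{Ye}.

\begin{proof} (Lemma \ref{lem:majorant}.)
Represent $\beta$ by an element of $\Gamma_v$, where $v$ is one of the vertices used
to define $\phi$. A point of $b_S(E)$ determines, up to a M\"obius transformation, a
univalent map $f$ on $\LL$ that conjugates $\beta$ to a loxodromic element. Normalise
$f$ so that the repelling and attracting fixed points are $0$ and $\infty$, and set
$$L=\log f(\beta z)-\log f(z),$$
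using any branch of $\log f$ on $\LL$. This number does not depend on $z$, and has
positive real part. It varies holomorphically on $b_S(E)$, because $f$ and the fixed
points do. At the origin it equals $\ell_\beta(S)$. Put $h_\beta=2\re(1/L)$.

At the point $\phi(X)$, the torus
$$(\C\setminus\{0\})/\langle\rho(\beta)\rangle=\C/(L\Z+2\pi i\Z)$$
contains the disjoint essential annuli $\Om_v/\langle\rho(\beta)\rangle$ and
$\Om/\langle\rho(\beta)\rangle$. Their moduli are $\pi/\ell_\beta(S)$ and
$\pi/\ell_\beta(X)$. The first lies in the homotopy class of $L$, and hence so does
the second. The sum of the moduli is thus at most the area of the torus divided by
$|L|^2$, which is $2\pi\re(1/L)$. This proves (i).

For (ii), apply (i) with $\si=\emptyset$ and an arbitrary $S\in\T$. We obtain a
pluriharmonic function that lies below $-1/\ell_\beta$ and agrees with it at $S$.
The continuous function $-1/\ell_\beta$ therefore satisfies the sub-mean value
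inequality on every holomorphic disc.
\end{proof}

\section{Extension to surfaces with nodes}\label{sec:proof}

We can now pass from $\D^\circ$ to the whole deformation space.

\begin{proof} (Theorem \ref{thm:main}, parts 1 and 2.)
The map $\Phi$ of Lemma \ref{lem:tau} is bounded and holomorphic on the complement of
a hypersurface in $\D$. By Riemann's extension theorem it extends holomorphically to
$\D$, and the bound $|t_j|\leq e^{-2\pi^2/\ell_j}$ persists by continuity.

The function $t_j$ has no zeros in $\D^\circ$. Its order of vanishing along $E_i$ is
its winding number on a small loop about $E_i$. By Proposition \ref{prop:D} (ii) and
Lemma \ref{lem:tau} (ii), this number is $0$ for $i\neq j$ and $\pm1$ for $i=j$. It
cannot be negative, so $t_j$ is a reduced defining function of $E_j$. In particular,
at each point of $E$ the forms $dt_1,\dots,dt_k$ are independent, and their common
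kernel is the tangent space of $E$.

Next let $x\in\D$, and choose $X_n\in\T$ whose images converge to $x$. By
\eqref{eq:shorter} and Lemma \ref{lem:proper}, a subsequence of $R_S(X_n)$ converges
to some $Z\in E$. Then
$$\phi(x)=b_S(Z)\qquad\text{and}\qquad\ell_\beta(Z)\leq\ell_\beta(x)$$
for all closed curves $\beta$ in $M\setminus\si$. If $x\in E$, Proposition
\ref{prop:thurston} forces $Z=x$. Thus $\phi(\D)=b_S(E)$ and $\phi|_E=b_S$.

An injective holomorphic map between manifolds of equal dimension has invertible
differential. Applying this to $\phi|_E$, and using what we know about the $dt_j$, we
see that $d\Phi$ is invertible along $E$. By Lemma \ref{lem:tau} it is also invertible
on $\D^\circ$.

The critical set of $\Phi$ is locally the zero set of a Jacobian determinant. It is
therefore empty or a hypersurface, and it lies in $\bigcup_jE_j$. Each $E_j$ is smooth
and connected, so the critical set is a union of some of the $E_j$. But every $E_j$
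contains $E$, where there are no critical points. Hence $\Phi$ is a local
biholomorphism on all of $\D$.

If two distinct points had the same image, then two disjoint neighbourhoods of them
would have images overlapping in a nonempty open set. This set would contain a point
with $t_1\cdots t_k\neq0$, contradicting the injectivity on $\D^\circ$. This proves
part 1, together with the second inclusion of part 2.

For the first inclusion, take $r$ from Lemma \ref{lem:inner} and let
$B=\{\norm{\phi}<1,\ \max_j|t_j|<r\}$. By that lemma, the function $\Lambda$ of Lemma
\ref{lem:proper} is bounded on $\Phi^{-1}(B)\cap\D^\circ$. It is then bounded on the
open set $\Phi^{-1}(B)$ by density. So $\Phi^{-1}(B)$ lies in a compact set
$K\subset\D$, and
$$\Phi(\D)\cap B=\Phi(K)\cap B$$
is both open and closed in $B$. It contains $\Phi(S)=0$, and $B$ is connected, so it
equals $B$.
\end{proof}

A holomorphic disc in $\D$ may pass through noded surfaces, so it need not describe a
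quasiconformal deformation. For completeness we need to know that it nevertheless
cannot shorten long curves quickly. Let $\kappa_\D$ be the Kobayashi--Royden metric,
normalised to be $|dz|/(1-|z|^2)$ on the unit disc $\Delta$. The Kobayashi distance
$d_\D$ is the associated path distance \cite{Ro2}. Fix a universal $\eps\in(0,1)$ with
$e^{-2\pi^2/\eps}<r$.

\begin{lemma}\label{lem:kob}
There is a universal $\delta>0$ with the following property. Let $\beta$ be an
interior curve or one of the $\si_j$. If $x,y\in\D$ satisfy $d_\D(x,y)<\delta$ and
$\ell_\beta(x)>\eps$, then $\ell_\beta(y)\geq\ell_\beta(x)/60$.
\end{lemma}

\begin{proof} (Theorem \ref{thm:main}, part 3.)
For $\beta$ in the finite family $\B$ of Lemma \ref{lem:proper}, the function
$-1/\ell_\beta:\D\to[-\infty,0)$ is continuous. It is plurisubharmonic on $\D^\circ$
by Lemma \ref{lem:majorant} (ii). Being bounded above, it is then plurisubharmonic on
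$\D$. Consequently
$$-1/\Lambda=\max\big(-1,\ \max_{\beta\in\B}(-1/\ell_\beta)\big)$$
is continuous, negative and plurisubharmonic. The sets $\{-1/\Lambda\leq-c\}$, $c>0$,
are compact by Lemma \ref{lem:proper}. Thus $\Phi(\D)$ is hyperconvex. In particular
it is pseudoconvex, and so a domain of holomorphy.

As $\D$ is a bounded domain, $d_\D$ is a distance inducing its topology. By Lemma
\ref{lem:kob}, $\Lambda$ changes by a factor of at most $60$ between points at
distance less than $\delta$. Subdividing paths, we see that $\Lambda$ is bounded on
every $d_\D$-ball. Closed balls are therefore compact, and $d_\D$ is complete.
\end{proof}

It remains to prove the lemma. We may use parts 1 and 2 of the theorem, and the
plurisubharmonicity of $-1/\ell_j$ on $\D$, none of which depended on it.

\begin{proof} (Lemma \ref{lem:kob}.)
By continuity we may assume that $x$ is the image of a point $X\in\T$. Let
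$J\subset\si$ consist of the curves with $\ell_j(X)\leq\eps$. By Proposition
\ref{prop:D}, the natural map
$$p:\D(J)\to\D\setminus\bigcup_{\si_j\notin J}E_j$$
is a holomorphic covering. Let $\tilde x\in\D(J)$ be the image of $X$. We first prove
the estimate in $\D(J)$, and then compare the two Kobayashi metrics.

Apply our construction with $J$ in place of $\si$. By Lemma \ref{lem:phi} we can
choose the noded surface $S$ so that $\phi(X)=0$. For $\si_j\in J$ we have
$|t_j(X)|\leq e^{-2\pi^2/\eps}<r$, so Lemma \ref{lem:inner} applies.

Let $\alpha$ be either $\beta$ or a curve of $\si\setminus J$. Then $\alpha$ is
interior with respect to $J$. By Lemmas \ref{lem:inner} and \ref{lem:majorant}, and
part 1 of the theorem, $h=h_\alpha\circ\phi$ is a positive pluriharmonic function on
$\D(J)$ with
$$\frac1{\ell_\alpha}\leq h\qquad\text{and}\qquad
h(\tilde x)=\frac2{\ell_\alpha(S)}\leq\frac{20}{\ell_\alpha(X)}.$$
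Harnack's inequality on holomorphic discs gives $|d\log h|\leq2\kappa_{\D(J)}$.
Therefore
\begin{equation}\label{eq:harnack}
\ell_\alpha(z)\geq\frac{\ell_\alpha(X)}{20e}
\qquad\text{whenever }d_{\D(J)}(\tilde x,z)\leq\tfrac12.
\end{equation}

Next, put $\lambda=e^{-120\pi^2/\eps}$. Let $u:\Delta\to\D$ be holomorphic with
$\ell_j(u(0))>\eps/60$, and suppose that $u(z_0)\in E_j$. The function
$w=-2\pi^2/(\ell_j\circ u)$ is negative and subharmonic. By \eqref{eq:plumb} it
satisfies $w(z)\leq\log|z-z_0|+O(1)$ near $z_0$. The maximum principle bounds $w$ by
the Green function $\log|(z-z_0)/(1-\bar z_0z)|$, so
$$\log|z_0|\geq w(0)>\log\lambda.$$
Hence, if $\ell_j(u(0))>\eps/60$ for all $\si_j\notin J$, the restriction of $u$ to
$\{|z|<\lambda\}$ lifts to $\D(J)$. It follows that
\begin{equation}\label{eq:compare}
\lambda\,\kappa_{\D(J)}\leq p^*\kappa_\D\qquad\text{over the set }
V=\{\ell_j>\eps/60\text{ for all }\si_j\notin J\}.
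\end{equation}

Set $\delta=\lambda/2$, and join $x$ to $y$ by a path of $\kappa_\D$-length less than
$\delta$. By \eqref{eq:compare}, any initial segment that stays in $V$ lifts to a path
from $\tilde x$ of length less than $\frac12$. On such a segment, \eqref{eq:harnack}
gives $\ell_j\geq\eps/(20e)$ for all $\si_j\notin J$. Since $20e<60$, the path can
never reach the boundary of $V$. So the whole path lifts, and \eqref{eq:harnack} with
$\alpha=\beta$ gives the result.
\end{proof}

\begin{proof} (Corollary \ref{cor:stein}.)
A domain of holomorphy is Stein, and it remains a domain of holomorphy after removal
of the hypersurface $\{t_1\cdots t_k=0\}$. The space $\D$ is contractible by
Proposition \ref{prop:D} (i), so its holomorphic vector bundles are trivial by the
Oka--Grauert principle \cite{Gr}. Finally, $(\phi|_E)^{-1}\circ\phi$ is a holomorphic
retraction onto $E$.
\end{proof}

\appendix

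\section{Noded surfaces and Kleinian groups}

We record here the standard results on which the proofs rest. Moduli of annuli are
normalised so that $\{0<\im z<m\}/\Z$ has modulus $m$. The annular cover associated to
a closed geodesic of length $\ell$ then has modulus $\pi/\ell$.

\subsection{The deformation space as a complex manifold}

Extend $\si$ to a pants decomposition $\si_1,\dots,\si_d$. Let $(\ell_j,\theta_j)$ be
the Fenchel--Nielsen coordinates, scaled so that a Dehn twist changes $\theta_j$ by
$2\pi$.

\begin{prop} {\rm(\cite{Ab77,HK}.)}\label{prop:D}
\begin{enumerate}
\item[(i)] The functions $\ell_je^{i\theta_j}$ for $j\leq k$, and $(\ell_j,\theta_j)$
for $j>k$, define a homeomorphism $\D\to\C^k\times(\R_{>0}\times\R)^{d-k}$. The length
of any closed curve in $M\setminus\si$ is continuous on $\D$.
\item[(ii)] The space $\D$ is a complex manifold, the projection $\T\to\D^\circ$ is a
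holomorphic covering, and the $E_j$ are smooth hypersurfaces with normal crossings. A
small loop about $E_j$ corresponds to a Dehn twist about $\si_j$. Near each of its
points, $E_j$ is the zero set of a local coordinate $s$ such that the surfaces with
$s\neq0$ contain an annulus $\{|s|<|z|<1\}$ with core curve $\si_j$.
\end{enumerate}
\end{prop}

Comparing this annulus with the annular cover of $\si_j$ gives the local estimate
\begin{equation}\label{eq:plumb}
-2\pi^2/\ell_j\leq\log|s|.
\end{equation}
Part (i) shows that each $E_j$ is connected. It also shows that, for $J\subset\si$, the
natural map $\D(J)\to\D\setminus\bigcup_{\si_j\notin J}E_j$ is a covering. This map is
continuous and holomorphic off a hypersurface, so it is holomorphic.

\subsection{Lengths of closed geodesics}

For each $j>k$, choose a simple closed curve $\si_j'$ that crosses $\si_j$ essentially
and misses the other pants curves. Let
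$\B=\{\si_1,\dots,\si_d,\si'_{k+1},\dots,\si'_d\}$. Every member of $\B$ either belongs
to $\si$ or is interior.

\begin{lemma}\label{lem:proper}
The function $\Lambda=\max(1,\max_{\beta\in\B}\ell_\beta)$ has compact sublevel sets in
$\D$.
\end{lemma}

\begin{proof}
On a sublevel set all the $\ell_j$ are bounded above. For $j>k$ they are also bounded
away from zero, by the collar lemma and the bound on $\ell_{\si_j'}$.

Given $x$ in the sublevel set, apply $n_j\in\Z$ twists about each $\si_j$, $j>k$, to
reach a point $x_0$ with $0\leq\theta_j<2\pi$ for these $j$. By Proposition
\ref{prop:D} (i), $x_0$ lies in a fixed compact set. The standard twisting inequality
$$|n_j|\,\ell_j(x)\leq\ell_{\si_j'}(x)+\ell_{\si_j'}(x_0)$$
then bounds the $n_j$. So the sublevel set is relatively compact, and it is closed.
\end{proof}

\begin{lemma} {\rm(\cite[Chapter 4]{Bu}.)}\label{lem:cusp}
On a complete oriented hyperbolic surface of finite area, the open horocyclic cusp
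neighbourhoods of area two are embedded, pairwise disjoint, and disjoint from every
simple closed geodesic.
\end{lemma}

\begin{prop} {\rm(\cite[Theorem 3.1]{Th}.)}\label{prop:thurston}
Let $Z$ and $Z'$ be marked complete hyperbolic structures of finite area on the same
oriented surface. If $\ell_\beta(Z)\leq\ell_\beta(Z')$ for all closed curves $\beta$,
then $Z=Z'$.
\end{prop}

\subsection{Simultaneous uniformisation}

For $S\in E$, choose a Fuchsian group uniformising each component on $\HH$. Let $Q(S)$
be the direct sum, over these groups, of the spaces of invariant holomorphic quadratic
differentials $\varphi$ on $\LL$ for which
$\sup_\LL4|\im z|^2|\varphi(z)|$ is finite. The norm on $Q(S)$ is the maximum of these
suprema.

For $Z\in E$, each component of $Z$ is uniformised together with the mirror image of
the corresponding component of $S$ by a quasi-Fuchsian group. The point $b_S(Z)$
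consists of the Schwarzian derivatives of the resulting equivariant univalent maps on
$\LL$.

\begin{prop} {\rm(Bers, Nehari, Ahlfors--Weill; see \cite{Be70,AW}.)}\label{prop:bers}
The map $b_S$ is a homeomorphism of $E$ onto an open subset of $\{\norm{\varphi}<6\}$,
with $b_S(S)=0$. A univalent map on $\LL$ whose Schwarzian derivative has norm less
than $1$ has a canonical $3$-quasiconformal extension to $\hat\C$. This extension is
natural under precomposition with $\mathrm{PSL}_2(\R)$ and postcomposition with
$\mathrm{PSL}_2(\C)$.
\end{prop}

The final statement describes the regular b-groups, in the notation of Section
\ref{sec:coords}. Existence comes from Maskit's construction \cite{Mas70} and
quasiconformal deformation, and uniqueness from Marden's isomorphism theorem
\cite{Mar74}; see also \cite{Ab75}. For $k=0$ it is ordinary simultaneous
uniformisation.

\begin{prop}\label{prop:bgroup}
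For every $X\in\T$ and $S\in E$ there is a discrete, faithful, geometrically finite
representation $\rho:\Gamma\to\mathrm{PSL}_2(\C)$, unique up to conjugation, with the
following properties.
\begin{enumerate}
\item[(i)] The parabolic elements are exactly those representing nonzero powers of the
curves $\si_j$.
\item[(ii)] The components of the domain of discontinuity are an invariant simply
connected domain $\Om$, and Jordan domains $\Om_v$ indexed by the vertices of the dual
tree, with $\rho(\gamma)\Om_v=\Om_{\gamma v}$.
\item[(iii)] The marked surface $\Om/\rho(\Gamma)$ is $X$. Each group $\rho(\Gamma_v)$ is
quasi-Fuchsian with limit set $\partial\Om_v$, and the marked surface
$\Om_v/\rho(\Gamma_v)$ is the mirror image of $S_v$.
\end{enumerate}
\end{prop}

\end{document}
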